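\documentclass[12pt]{amsart}

\title[AF-embeddings, quasidiagonality and the UCT]{AF-embeddings, quasidiagonality and the universal coefficient theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{enumerate}
\usepackage{amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
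\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\begin{abstract}
We show that the AF-embedding problem for separable exact quasidiagonal C*-algebras is equivalent to its special case for algebras KK-equivalent to $\C$, and that a positive solution forces every separable exact C*-algebra with a faithful amenable trace to be quasidiagonal. We also show that if all separable nuclear stably finite C*-algebras are AF-embeddable, then all separable nuclear C*-algebras satisfy the universal coefficient theorem for rational K-homology.
\end{abstract}

\maketitle

\section{Introduction}

Every C*-subalgebra of an AF-algebra is separable, exact and quasidiagonal. The \emph{AF-embedding problem} asks whether these three conditions are sufficient. The \emph{quasidiagonality question} asks whether every separable nuclear stably finite C*-algebra is quasidiagonal. Both go back to Blackadar and Kirchberg \cite{BK}; see \cite[Problems VII--IX]{STW} and the recent survey \cite{Sch:survey}. Ozawa \cite{Ozawa:qd} embedded cones over separable exact algebras in AF-algebras, and Gabe \cite{Gabe:traceless} settled the traceless case.

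In the presence of traces, the general results assume the universal coefficient theorem (UCT) of \cite{RS}. A separable exact algebra which satisfies the UCT and has a faithful amenable trace is quasidiagonal, by work of Tikuisis, White and Winter \cite{TWW} and Gabe \cite{Gabe:qd}. Schafhauser \cite{Sch:AF} proved that it embeds in a simple AF-algebra. For exact residually finite dimensional (RFD) algebras, Dadarlat obtained UHF-embeddings under the UCT in \cite{Dad:kk-top}, and under a finiteness condition on K-homology, in place of the UCT, in \cite{Dad:RFD}.

One might expect that the AF-embedding problem becomes easier when the UCT is assumed. One might also expect that it can be solved separately from the quasidiagonality question, since quasidiagonality is among its hypotheses. Our first theorem rules out both. Throughout, $\cC$ denotes either the class of all separable exact C*-algebras or the class of all separable nuclear C*-algebras.

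\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}[(i)\,\,]
\item Every quasidiagonal algebra in $\cC$ which is KK-equivalent to $\C$ is AF-embeddable.
\item Every quasidiagonal algebra in $\cC$ is AF-embeddable.
\item Every algebra in $\cC$ which is quasidiagonal, or which has a faithful amenable trace, is AF-embeddable.
\end{enumerate}
\end{theorem}

Thus a positive solution of the AF-embedding problem for algebras satisfying the UCT would solve it in general. It would also answer the quasidiagonality question, with no UCT assumption, for all nuclear algebras with a faithful trace, and in particular for all simple unital ones. Equivalently, a single separable exact algebra with a faithful amenable trace which is not quasidiagonal yields a counterexample to the AF-embedding problem that satisfies the UCT.

The proof rests on an explicit construction. To each unital $A\in\cC$ we attach an algebra $E(A)\in \cC$ which is KK-equivalent to $\C$ and is AF-embeddable if and only if $A$ is. The main point is that $E(A)$ is quasidiagonal whenever $A$ has a faithful amenable trace.

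Our second theorem derives a case of the UCT from AF-embeddability. Let $\cQ$ be the universal UHF-algebra and let
\[\gamma_A:KK(A,\cQ)\to \Hom(K_0(A),\Q)\]
be the natural map. The UCT for the pair $(A,\cQ)$ in degree zero, that is, for rational K-homology, says that $\gamma_A$ is bijective.

\begin{theorem}\label{uct}
The following statements are equivalent.
\begin{enumerate}[(i)\,\,]
\item The map $\gamma_A$ is bijective for every $A\in\cC$.
\item If $0\to \cK\otimes\cQ\to E\to A\to 0$ is a semisplit extension with $A\in\cC$ residually finite dimensional and $E$ stably finite, then $E$ is AF-embeddable.
\end{enumerate}
If they hold, then every RFD algebra in $\cC$ embeds in a UHF-algebra.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that every separable nuclear stably finite C*-algebra which is KK-equivalent to $\C$ is AF-embeddable. Then every separable nuclear stably finite C*-algebra is AF-embeddable, and $\gamma_A$ is bijective for every separable nuclear $A$. Moreover, if $\mathcal D$ is strongly self-absorbing, then $\mathcal D\otimes\cQ$ is isomorphic to $\cQ$, $\cQ\otimes\cO_\infty$ or $\cO_2$.
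\end{corollary}

We do not decide whether the equivalent statements of either theorem are true. The relation between quasidiagonality and the UCT is discussed by Winter in \cite{Winter}; I know of no earlier result deducing either of them from the AF-embedding problem. The algebra $E(A)$ was suggested by Schafhauser's description of the obstruction to quasidiagonality as an extension class \cite{Sch:TWW}. The use of extensions follows Spielberg \cite{Spielberg} and Brown and Dadarlat \cite{BD}. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{uct} is an adaptation of their arguments and of those in \cite{Dad:kk-top}, \cite{Dad:RFD}.

\section{Preliminaries}

We write $CA=C_0((0,1],A)$ and $SA=C_0((0,1),A)$. The algebra $A^+$ is $A$ with a new unit adjoined, and $A$ is \emph{stably finite} if all $M_n(A^+)$ are finite. Tensor products are minimal, and $\tr$ is the normalized trace on $M_k$. An extension is \emph{semisplit} if the quotient map has a completely positive contractive (ccp) right inverse. The class $\cC$ is closed under semisplit extensions and under tensoring with separable nuclear algebras. We refer to \cite{Brown-Ozawa} for exactness and quasidiagonality, and to \cite{Blackadar} for KK-theory.

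A separable algebra $A$ is \emph{quasidiagonal} if there are ccp maps $A\to M_{k_n}$ which are asymptotically multiplicative and asymptotically isometric in norm. Cones are quasidiagonal \cite{Voi:qd}. A tracial state $\tau$ on $A$ is \emph{amenable} if there are ccp maps $\psi_n:A\to M_{k_n}$ which are asymptotically multiplicative in the norm $\tr(x^*x)^{1/2}$ and satisfy $\tr\circ\,\psi_n\to\tau$ pointwise. Every trace on a nuclear algebra is amenable.

\begin{proposition}[{\cite[Lemma 1.5]{Spielberg}, \cite[Prop.~4.1]{BD}}]\label{prop:finite}
Let $0\to I\to E\to A\to 0$ be an extension with $I$ and $A$ stably finite and with index map $\partial$. Then $E$ is stably finite if and only if $\partial(K_1(A))\cap K_0^+(I)=\{0\}$.
\end{proposition}

Brown, Carri\'on and White \cite[Prop.~3.2]{BCW}, building on \cite{SWW}, proved that every amenable trace on a cone is quasidiagonal. This means that the maps $\psi_n$ above can be chosen asymptotically multiplicative in norm. We use their result in the following form.

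\begin{proposition}\label{prop:cone}
Let $\tau$ be an amenable trace on a separable C*-algebra $A$. There are ccp maps $\varphi_n:CA\to M_{k_n}$, asymptotically multiplicative and asymptotically isometric in norm, such that $\tr\varphi_n(f)\to\tau(f(1))$ for all $f\in CA$.
\end{proposition}
\begin{proof}
The trace $f\mapsto\tau(f(1))$ is amenable, so \cite{BCW} gives maps $\varphi_n'$ with all these properties except that of being asymptotically isometric. Let $\varphi_n'':CA\to M_{l_n}$ witness the quasidiagonality of $CA$. Take for $\varphi_n$ the direct sum of $\varphi_n''$ and $nl_n$ copies of $\varphi_n'$.
\end{proof}

The next lemma is a standard instance of Milman's proof of Dvoretzky's theorem.

\begin{lemma}\label{lem:dvoretzky}
For $m\geq 1$ and $\ep>0$ there is $c>0$ with the following property. If $x_1,\dots,x_m\in M_k$ are self-adjoint contractions and $1\leq d\leq ck$, then there is an isometry $W:\C^d\to\C^k$ such that $\|W^*x_iW-\tr(x_i)1\|\leq\ep$ for all $i$.
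\end{lemma}
\begin{proof}
On the unit sphere of $\C^k$ the function $\xi\mapsto\langle x_i\xi,\xi\rangle$ is $2$-Lipschitz and has mean $\tr(x_i)$. By L\'evy's inequality \cite{MS}, it differs from its mean by more than $\ep/2$ with probability at most $C_0e^{-c_0\ep^2k}$, where $C_0\geq1$ and $c_0>0$ are absolute constants.

Let $\mathcal N$ be a $1/4$-net of the unit sphere of $\C^d$ with at most $81^d$ points. Then $\|y\|\leq 2\max_{\eta\in\mathcal N}|\langle y\eta,\eta\rangle|$ for self-adjoint $y\in M_d$. Hence a uniformly distributed isometry $W$ fails with probability at most $(81C_0m)^de^{-c_0\ep^2k}$. This is less than $1$ if $d/k$ is small enough.
\end{proof}

The remaining results of this section are needed only for Theorem~\ref{uct}. The first is a version of a reduction from \cite{Dad:UCT}.

\begin{lemma}\label{lem:rfd}
Every $A\in\cC$ is KK-equivalent to an RFD algebra in $\cC$.
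\end{lemma}
\begin{proof}
Since $SA$ is quasidiagonal, there is a semisplit extension $0\to N\to R\to SA\to 0$ with $N=\bigoplus M_{k_n}$ and $R\subset\prod M_{k_n}$. The algebra $D=\{f\in CR: f(1)\in N\}$ is RFD, and there is a semisplit extension $0\to CN\to D\to S^2A\to 0$. Thus $D\in\cC$. As $CN$ is contractible, $D$ is KK-equivalent to $S^2A$, and hence to $A$.
\end{proof}

Finite dimensional representations are allowed to be degenerate. As in \cite{Dad:RFD}, $m\pi$ and $\pi_\infty$ denote the direct sums of $m$ and of countably many copies of $\pi$. We write $\alpha\sim_{\cF,\ep}\beta$ if $\|u\alpha(a)u^*-\beta(a)\|<\ep$ for some unitary $u$ and all $a\in\cF$. A representation of a unital algebra on a separable Hilbert space is \emph{ample} if it is unital, faithful and its image contains no nonzero compact operator. We recall four known results, for a separable C*-algebra $A$.
\begin{enumerate}[(a)\,\,]
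\item If $A$ is exact and RFD, $\cF\subset A$ is finite and $\ep>0$, then there are a finite dimensional representation $\pi$ of $A$ and an ample representation $\sigma$ of $A^+$ with $\|\sigma(a)-\pi_\infty(a)\|<\ep$ for $a\in\cF$ \cite[Prop.~6.1]{Dad:MRL}.
\item If $\sigma$ is an ample representation of $A^+$ and $\mu:A\to M(\cK\otimes\cQ)$ is a $*$-homomorphism, then $\mu\oplus(\sigma\otimes 1)$ is approximately unitarily equivalent to $\sigma\otimes1$ on $A$ \cite{Kasparov}.
\item If a Cuntz pair $(\varphi,\psi)$ has class $0$ in $KK(A,\cQ)$, then there are a $*$-homomorphism $\lambda:A\to M(\cK\otimes\cQ)$ and unitaries $v_n$, with $v_n-1$ compact, such that $v_n(\varphi\oplus\lambda)(a)v_n^*\to(\psi\oplus\lambda)(a)$ in norm for all $a$ \cite[Sec.~3]{DadEil}.
\item $KK(A,\cQ)$ is a first countable topological group whose quotient by the closure of zero is Polish. One has $x_n\to x_\infty$ if and only if some element of $KK(A,C(\N\cup\{\infty\})\otimes\cQ)$ has fiber $x_n$ at each $n\leq\infty$ \cite[Secs.~2--3]{Dad:kk-top}.
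\end{enumerate}

\begin{proposition}\label{prop:uniqueness}
Let $A$ be a separable exact RFD algebra such that $\gamma_A$ is bijective. Let $\cF\subset A$ be finite and let $\ep>0$. There are a finite dimensional representation $\pi$ and a finite set $\mathcal P\subset K_0(A)$ with the following property. If $\alpha,\beta:A\to M_r$ are representations such that $\alpha_*=\beta_*$ on $\mathcal P$, then
\[l\alpha\oplus M\pi\sim_{\cF,\ep}l\beta\oplus M\pi\]
for some integers $l,M\geq1$.
\end{proposition}
\begin{proof}
Give $\Hom(K_0(A),\Q)$ the Polish topology of pointwise convergence, with $\Q$ discrete. The group $K_0(C(\N\cup\{\infty\})\otimes\cQ)$ consists of eventually constant sequences, so $\gamma_A$ is continuous by (d). Since $\gamma_A$ is injective, $KK(A,\cQ)$ is Hausdorff, hence Polish. By the open mapping theorem, $\gamma_A$ is a homeomorphism.

Choose $\pi$ and $\sigma$ as in (a) for $\cF$ and $\ep/4$, and suppose that no finite set $\mathcal P$ works for this $\pi$. Then there are pairs $(\alpha_n,\beta_n)$ violating the conclusion such that the classes $x_n=[\alpha_n\otimes 1_\cQ]-[\beta_n\otimes1_\cQ]$ satisfy $\gamma_A(x_n)\to0$. Thus $x_n\to 0$. By (d) and split exactness, the $x_n$ are the fibers of a class in $KK(A,c_0(\N)\otimes\cQ)$. Evaluating a Cuntz pair for this class, we get Cuntz pairs $(\varphi_n,\psi_n)$ of class $x_n$ with $\|\varphi_n(a)-\psi_n(a)\|\to0$ for all $a$.

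Fix $n$ such that this norm is less than $\ep/4$ on $\cF$. We drop the index $n$ and the factors $1_\cQ$. The Cuntz pair $(\alpha\oplus\psi,\beta\oplus\varphi)$ has class zero. By (c), with $\mu=\psi\oplus\lambda$, there is a unitary $v$ such that $v-1$ is compact and
\begin{equation}\label{eqn:stable}
\|v(\alpha\oplus\mu)(a)v^*-(\beta\oplus\mu)(a)\|<\ep/4,\quad a\in\cF.
\end{equation}
After adding $\sigma$ to $\mu$ and using (b), we may assume that $\mu=\sigma$. Hence \eqref{eqn:stable} holds for $\mu=\pi_\infty$ with the bound $3\ep/4$.

The projections onto the space of $\alpha\oplus M\pi$ commute with $\alpha\oplus\pi_\infty$ and $\beta\oplus\pi_\infty$, and they asymptotically commute with $v$ as $M\to\infty$. For large $M$ the compression of $v$ is therefore as close as we wish to a unitary matrix over $\cQ$, and so to a unitary matrix over a unital subalgebra $M_l\subset\cQ$. This gives $l\alpha\oplus lM\pi\sim_{\cF,\ep}l\beta\oplus lM\pi$, a contradiction.
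\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $A$ be a separable unital C*-algebra, not necessarily exact, and let $\sigma:A\to\cL(\cH)$ be an ample representation. Put $\tH=\C\xi_0\oplus\cH$, and extend operators on $\cH$ by zero. Let $(\xi_i)_{i\geq1}$ be an orthonormal basis of $\cH$, and let $(e_{ij})_{i,j\geq0}$ be the corresponding matrix units on $\tH$.

\begin{definition}\label{def:E}
Inside $\cL(\tH)\otimes(CA)^+$ consider the C*-algebras
\[J=\cK(\tH)\otimes SA,\qquad I=\cK(\cH)\otimes1+J,\]
and the $*$-homomorphism
\[\iota(f)=e_{00}\otimes f+\sigma(f(1))\otimes1,\qquad f\in CA.\]
We set $E(A)=\iota(CA)+I$ and $p=e_{11}\otimes1\in I$.
\end{definition}

Since $\iota(CA)I\subset I$, the space $E(A)$ is a C*-algebra which contains $I$ and $J$ as ideals. By Voiculescu's theorem any two ample representations are unitarily equivalent modulo compact operators, so $E(A)$ does not depend on $\sigma$ up to isomorphism. The ideal $J$ is essential, because $SA$ is essential in $(CA)^+$. The ideal $I$ is generated by $p$, because $e_{ij}\otimes gg'=(e_{i1}\otimes g)p(e_{1j}\otimes g')$ for $g,g'\in SA$.

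Put $T=\sigma(A)+\cK(\cH)$. Applying the character $(CA)^+\to\C$ to the second tensor factor gives an extension
\begin{equation}\label{eqn:ext}
0\to J\to E(A)\to T\to 0.
\end{equation}
Let $s:A\to CA$ be the ccp map $s(a)(t)=ta$. Then
\[\sigma(a)+k\mapsto e_{00}\otimes s(a)+(\sigma(a)+k)\otimes1\]
is a ccp section for \eqref{eqn:ext}. We also see that $\iota(f)\in I$ if and only if $f\in SA$. Hence $\rho(\iota(f)+x)=f(1)$, for $x\in I$, defines a surjection $\rho:E(A)\to A$ with kernel $I$.

\begin{proposition}\label{prop:basic}
The algebra $E(A)$ is KK-equivalent to $\C$. If $A$ is exact, nuclear, stably finite, quasidiagonal or AF-embeddable, then $E(A)$ has the same property.
\end{proposition}
\begin{proof}
The $*$-homomorphism
\[CA\oplus\cK(\cH)\to M_2(E(A)),\qquad (f,k)\mapsto\operatorname{diag}(\iota(f),k\otimes1),\]
maps the ideal $SA\oplus0$ into $M_2(J)$ by a corner embedding, which is a KK-equivalence. On the quotients it induces the map $A\oplus\cK(\cH)\to M_2(T)$, $(a,k)\mapsto\operatorname{diag}(\sigma(a),k)$, which is a KK-equivalence by split exactness. Both extensions are semisplit. By the five lemma, $E(A)$ is KK-equivalent to $CA\oplus\cK(\cH)$, and so to $\C$.

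Exactness and nuclearity pass from $A$ to the split extension $T$, and then to the semisplit extension \eqref{eqn:ext}. Suppose that $A$ is stably finite. Then so is $T$, by Proposition~\ref{prop:finite}. Matrix algebras over $J$ have no nonzero projections, so $J$ is stably finite and $K_0^+(J)=\{0\}$. By the same proposition, $E(A)$ is stably finite.

Finally,
\[E(A)\subset\big(\sigma(A)+\cK(\tH)\big)\otimes C[0,1]\otimes A.\]
If $A$ is quasidiagonal, then so are the three factors and their tensor product. If $A$ is AF-embeddable, it is a unital subalgebra of a unital AF-algebra $B$, and we may take for $\sigma$ the restriction of an ample representation of $B$. Then $\sigma(B)+\cK(\tH)$ is AF, so all three factors are AF-embeddable.
\end{proof}

The summand $\sigma$ in the definition of $\iota$ makes $p$ infinitely small compared with every positive element outside $I$. Consequently the quotient $A$ survives in every stably finite algebra that contains $E(A)$.

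\begin{proposition}\label{prop:quotient}
Let $B$ be a stably finite C*-algebra containing $E(A)$, and let $L$ be the ideal of $B$ generated by $p$. Then $L\cap E(A)=I$, so that $A$ embeds in $B/L$. In particular, if $E(A)$ is AF-embeddable, then so is $A$.
\end{proposition}
\begin{proof}
We have $I\subset L$. If $L\cap E(A)\neq I$, there is a positive element $y\in L\cap E(A)$ with $\|\rho(y)\|=2$. Put $z=(y-1)_+$ and $a=\rho(z)$, so that $\|a\|=1$. Choose $b_1,\dots,b_n\in B$ with $\|y-\sum b_ipb_i^*\|<1$. Writing $\precsim$ for Cuntz subequivalence, we obtain
\[z\precsim\sum_{i=1}^n b_ipb_i^*\precsim p^{\oplus n}.\]

Write $z=\iota(f)+x$ with $f(1)=a$ and $x\in I\subset\cK(\tH)\otimes(CA)^+$. Since $\sigma$ is ample, the spectral projection of $\sigma(a)$ for $[1/2,1]$ has infinite rank. It therefore dominates a sequence of mutually orthogonal projections $P_j$ of rank $n+1$, and $\|(P_j\otimes1)x\|\to0$. For large $j$ the projection $P=P_j\otimes1\in I$ satisfies
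\[PzP=P_j\sigma(a)P_j\otimes 1+PxP\geq\tfrac14P.\]
Hence $p^{\oplus(n+1)}\sim P\precsim z\precsim p^{\oplus n}$. This contradicts the stable finiteness of $B$. The last assertion follows because quotients of AF-algebras are AF.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:qd}
If $A$ has a faithful amenable trace $\tau$, then $E(A)$ is quasidiagonal.
\end{proposition}
\begin{proof}
Let $\varphi_n:CA\to M_{k_n}$ be given by Proposition~\ref{prop:cone}. These maps induce an injective $*$-homomorphism
\[\varphi:CA\to\cM=\prod M_{k_n}\Big/\bigoplus M_{k_n}.\]
Its unital extension $\varphi^+:(CA)^+\to\cM$ has a ccp lift to $\prod M_{k_n}$. We shall extend $\varphi$, along $\iota$, to an embedding of $E(A)$.

\emph{Step 1: a small projection supporting $\varphi(SA)$.}
The function $h(t)=t(1-t)1_A$ is strictly positive in $SA$. We have $\delta_n:=(\tr\varphi_n(h))^{1/2}\to0$ and $\|\varphi_n(h)\|\to1/4$. Let $q_n$ be the spectral projection of $\varphi_n(h)$ for $(\delta_n,\infty)$. After discarding finitely many $n$, we have
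\[q_n\neq0,\qquad \tr q_n\leq\delta_n,\qquad\|(1-q_n)\varphi_n(h)\|\leq\delta_n.\]
So the projection $q=(q_n)\in\cM$ satisfies $q\varphi(h)=\varphi(h)$, and therefore
\begin{equation}\label{eqn:q}
q\varphi(g)=\varphi(g)=\varphi(g)q,\qquad g\in SA.
\end{equation}

\emph{Step 2: a copy of $\sigma$ inside $\varphi$.}
Choose positive integers $m_n\to\infty$ with $m_n\delta_n\to0$, and put $d_n=m_n\operatorname{rank}q_n$. Then $d_n/k_n\to0$. By Lemma~\ref{lem:dvoretzky}, the separability of $CA$ and a diagonal argument, there are isometries $W_n:\C^{d_n}\to\C^{k_n}$, defined for large $n$, such that
\[\|W_n^*\varphi_n(f)W_n-\tau(f(1))1\|\to0,\qquad f\in CA.\]
Identify $\C^{d_n}$ with the direct sum of $m_n$ copies of $q_n\C^{k_n}$. The restriction of $W_n$ to the $j$th copy is a partial isometry in $M_{k_n}$ with initial projection $q_n$. For each fixed $j\geq1$ these partial isometries are defined for all large $n$, and they give an element $w_j\in\cM$. We have
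\[w_i^*\varphi(f)w_j=\delta_{ij}\,\tau(f(1))\,q,\qquad f\in CA.\]

Let $\cH$ be the direct sum of countably many copies of $L^2(A,\tau)$, and let $\sigma$ act by left multiplication. This representation is ample because $\tau$ is faithful, and we use it to define $E(A)$. For finitely supported sequences $(f_j)$ and $(g_j)$ in $CA$,
\[\Big(\sum_j\varphi(g_j)w_j\Big)^*\Big(\sum_j\varphi(f_j)w_j\Big)=\sum_j\tau\big(g_j(1)^*f_j(1)\big)\,q.\]
It follows that $(f_j(1))_j\mapsto\sum_j\varphi(f_j)w_j$ is well defined and extends to a linear isometry $V:\cH\to\cM q$. For $\xi,\eta\in\cH$ and $f\in CA$ it satisfies
\begin{equation}\label{eqn:V}
V(\eta)^*V(\xi)=\langle\xi,\eta\rangle q,\qquad\varphi(f)V(\xi)=V(\sigma(f(1))\xi).
\end{equation}
In particular, $\varphi(SA)V(\cH)=0$.

\emph{Step 3: the embedding.}
Put $v_0=1$ and $v_i=V(\xi_i)$ for $i\geq1$. Let $P_r=\sum_{i=0}^re_{ii}\otimes1$. The C*-algebra $P_rIP_r$ consists of the matrices $(x_{ij})_{0\leq i,j\leq r}$ over $SA+\C1$ whose entries in row $0$ and column $0$ lie in $SA$. For such a matrix define
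\[\Theta_0(x)=\sum_{i,j}v_i\,\varphi^+(x_{ij})\,v_j^*.\]
We claim that for $x,y\in P_rIP_r$,
\begin{equation}\label{eqn:mult}
\varphi^+(x_{ij})\,v_j^*v_k\,\varphi^+(y_{kl})\,v_l^*=\delta_{jk}\,\varphi^+(x_{ij}y_{kl})\,v_l^*.
\end{equation}
This is clear if $j=k=0$. If exactly one of $j,k$ is $0$, both sides vanish, since $\varphi(SA)V(\cH)=0$. If $j,k\geq1$, then $v_j^*v_k=\delta_{jk}q$, and it suffices to check that $q\varphi^+(y_{kl})v_l^*=\varphi^+(y_{kl})v_l^*$. For $l=0$ this is \eqref{eqn:q}. For $l\geq1$ it holds because $q$ commutes with $\varphi^+(y_{kl})$ and $qv_l^*=v_l^*$.

By \eqref{eqn:mult}, $\Theta_0$ is a $*$-homomorphism on each $P_rIP_r$. The union of these algebras is dense in $I$, so $\Theta_0$ extends to $I$. Moreover
\begin{equation}\label{eqn:compatible}
\Theta_0(\iota(g))=\varphi(g),\qquad\Theta_0(\iota(f)x)=\varphi(f)\Theta_0(x)
\end{equation}
for $g\in SA$, $f\in CA$ and $x\in I$. The first identity is clear. It suffices to check the second for $x=e_{ij}\otimes g\in I$. If $i=0$, both sides equal $\varphi(fg)v_j^*$. If $i\geq1$, both sides equal $V(\sigma(f(1))\xi_i)\varphi^+(g)v_j^*$, by \eqref{eqn:V} and the continuity of $V$.

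Since $\iota(CA)\cap I=\iota(SA)$, it follows from \eqref{eqn:compatible} that
\[\Theta(\iota(f)+x)=\varphi(f)+\Theta_0(x)\]
is a well-defined $*$-homomorphism $E(A)\to\cM$. It is injective on the full corner $e_{00}\otimes SA$ of $J$, hence on $J$. As $J$ is essential, $\Theta$ is injective.

\emph{Step 4: completely positive lifts.}
The elements $e_{00}\otimes h^{1/r}+\sum_{i=1}^re_{ii}\otimes1$ form an approximate unit of $I$. Their convex hull contains an approximate unit $(u)$ which is quasicentral in $E(A)$ \cite{Arveson}. For $y\in E(A)$ we have $y-\iota s\rho(y)\in I$, and therefore
\[y_u:=u^{1/2}yu^{1/2}+(1-u)^{1/2}\,\iota s\rho(y)\,(1-u)^{1/2}\longrightarrow y.\]
Fix $u$, choose $r$ with $u\in P_rIP_r$, and put
\[R_1=(v_0,\dots,v_r)\cdot(\id\otimes\varphi^+)(u^{1/2}),\qquad R_2=(1-\Theta(u))^{1/2}.\]
Regarding $P_ryP_r$ as an element of $M_{r+1}((CA)^+)$, we obtain
\[\Theta(y_u)=R_1\,(\id\otimes\varphi^+)(P_ryP_r)\,R_1^*+R_2\,\varphi(s\rho(y))\,R_2^*.\]
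Since $R_1R_1^*=\Theta(u)$, the row $(R_1,R_2)$ is a contraction. It lifts to a contractive row over $\prod M_{k_n}$, and $\varphi^+$ has a ccp lift. Hence $y\mapsto\Theta(y_u)$ lifts to a sequence of ccp maps $\Psi_n:E(A)\to M_{k_n}$.

Let $\cF\subset E(A)$ be finite and let $\ep>0$. Since $\Theta$ is an isometric $*$-homomorphism, we can choose $u$ so that
\[\limsup_n\|\Psi_n(yz)-\Psi_n(y)\Psi_n(z)\|<\ep,\qquad\limsup_n\|\Psi_n(y)\|>\|y\|-\ep\]
for all $y,z\in\cF$. A direct sum of finitely many $\Psi_n$, with suitable large indices, is then multiplicative and isometric on $\cF$ up to $\ep$. Thus $E(A)$ is quasidiagonal.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are trivial. Assume (i), and let $A\in\cC$ be quasidiagonal or have a faithful amenable trace. Both properties pass to the minimal unitization, so we may assume that $A$ is unital. By Propositions~\ref{prop:basic} and \ref{prop:qd}, the algebra $E(A)$ belongs to $\cC$, is KK-equivalent to $\C$ and is quasidiagonal. It is AF-embeddable by (i), and so is $A$ by Proposition~\ref{prop:quotient}. \qed

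\section{Proofs of Theorem~\ref{uct} and Corollary~\ref{cor}}

Assume statement (ii) of Theorem~\ref{uct}, and let $A\in\cC$. We show first that $\gamma_A$ is injective. Let $x\in\ker\gamma_A$. By Lemma~\ref{lem:rfd} there is an RFD algebra $D\in\cC$ which is KK-equivalent to $SA$. Under the resulting isomorphism $KK(A,\cQ)\cong KK^1(D,\cK\otimes\cQ)$, the element $x$ corresponds to the class $x'$ of a semisplit extension
\[0\to\cK\otimes\cQ\overset{j}{\longrightarrow}E\to D\to0\]
whose index map $K_1(D)\to\Q$ is zero. By Proposition~\ref{prop:finite}, $E$ is stably finite. So there is an embedding $\theta:E\to B$ with $B$ an AF-algebra.

The map $(\theta j)_*:\Q\to K_0(B)$ is nonzero and $K_0(B)$ is torsion free. Hence this map is injective, and it has a left inverse because $\Q$ is divisible. By the UCT for AF-algebras, $[\theta j]$ has a left inverse in KK-theory. On the other hand, $x'$ is, up to sign, the image of $[\id_D]$ under the boundary map of the extension. Therefore $j_*(x')=0$ in $KK^1(D,E)$. It follows that $x'=0$ and $x=0$.

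Next we show that $\gamma_A$ is surjective. After replacing $A$ by $S^2A\otimes\cK$, we may assume that there is a $*$-homomorphism $g:G\to A$ which is surjective on $K_0$, where $G$ is a countable direct sum of copies of $C_0(\mathbb R^2)$. The mapping cone $C_g$ is a semisplit extension of $G$ by $SA$, so it belongs to $\cC$. Let $e:C_g\to G$ be the quotient map. The map $ge$ is null-homotopic, and the Puppe sequence
\[KK(A,\cQ)\overset{g^*}{\longrightarrow}KK(G,\cQ)\overset{e^*}{\longrightarrow}KK(C_g,\cQ)\]
is exact. Let $f\in\Hom(K_0(A),\Q)$. Since $G$ satisfies the UCT, there is $y\in KK(G,\cQ)$ with $\gamma_G(y)=fg_*$. Then $\gamma_{C_g}(e^*y)=fg_*e_*=0$, so $e^*y=0$ by the injectivity already proved. Thus $y=g^*x$ for some $x$, and $\gamma_A(x)g_*=fg_*$. As $g_*$ is surjective, $\gamma_A(x)=f$. This proves (i).

Now assume (i), and let $A\in\cC$ be RFD. We embed $A$ in a UHF-algebra by the induction of \cite{Dad:RFD}. Let $(\cF_n)$ be an increasing sequence of finite sets with dense union in $A$, and let $\ep_n=2^{-n}$. Let $\pi_n$ and $\mathcal P_n$ be given by Proposition~\ref{prop:uniqueness} for $(\cF_n,\ep_n)$. For a representation $\alpha:A\to M_r$ put
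\[c_n(\alpha)=\big(r,(\alpha_*(z))_{z\in\mathcal P_n}\big)\in\Z\oplus\Z^{\mathcal P_n}.\]
The conclusion of Proposition~\ref{prop:uniqueness} persists when direct summands are added to $\pi_n$. We may therefore assume that $\|\pi_n(a)\|>\|a\|-\ep_n$ for $a\in\cF_n$. We may also assume that $\pi_n$ is a direct sum of representations whose images under $c_n$ span the same rational vector space as the whole range of $c_n$.

Set $\eta_1=\pi_1$. Suppose that $\eta_n:A\to M_{k_n}$ has been constructed and contains a copy of $\pi_n$ as a direct summand. Write $\eta_n\cong\chi_1\oplus\dots\oplus\chi_t$, where the $c_n(\chi_i)$ have the spanning property above. There are integers $b\geq1$ and $b_i$ with $b\,c_n(\pi_{n+1})=\sum b_i\,c_n(\chi_i)$. For $m>\max|b_i|$ the representation
\[\beta=b\pi_{n+1}\oplus\bigoplus_{i=1}^t(m-b_i)\chi_i\]
satisfies $c_n(\beta)=c_n(m\eta_n)$. Hence
\[l\beta\oplus M\eta_n\sim_{\cF_n,\ep_n}(lm+M)\eta_n\]
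for some $l,M\geq1$. Let $\eta_{n+1}$ be a unitary conjugate of the left side which is within $\ep_n$ of the right side on $\cF_n$. It contains a copy of $\pi_{n+1}$, so the induction continues. In the UHF-algebra $B=\varinjlim M_{k_n}$ the maps $\eta_n$ converge pointwise to a $*$-homomorphism. The limit is isometric, because $\|\eta_n(a)\|>\|a\|-\ep_n$ for $a\in\cF_n$.

Let $E$ be an extension of this algebra $A$ as in (ii). Since $K_0(\cQ)$ is totally ordered, Proposition~\ref{prop:finite} shows that the index map vanishes. As $\gamma_{SA}$ is injective, the class of the extension in $KK^1(A,\cQ)\cong KK(SA,\cQ)$ is zero. Regard $A$ as a subalgebra of $B$, and let $\sigma$ be an ample representation of $B^+$. By Kasparov's absorption theorem, an extension with zero class embeds in the trivial extension $\sigma(A)\otimes1+\cK\otimes\cQ$; see \cite[Lemmas 2.1, 2.2 and Thm.~2.3]{BD}. The latter is contained in the AF-algebra $(\sigma(B)+\cK)\otimes\cQ$. This proves (ii) and completes the proof of Theorem~\ref{uct}. \qed

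\begin{proof}[Proof of Corollary~\ref{cor}]
Let $A$ be separable, nuclear and stably finite. By Proposition~\ref{prop:basic}, the hypothesis applies to $E(A^+)$. Hence $A$ is AF-embeddable by Proposition~\ref{prop:quotient}. In particular, statement (ii) of Theorem~\ref{uct} holds for the nuclear class, and therefore so does (i).

Let $\mathcal D$ be strongly self-absorbing. Then $\mathcal D'=\mathcal D\otimes\cQ\otimes\cO_\infty$ is a strongly self-absorbing Kirchberg algebra. Two strongly self-absorbing algebras which embed unitally in each other are isomorphic \cite{TW}. If $[1]=0$ in $K_0(\mathcal D')$, then $\cO_2$ embeds unitally in $\mathcal D'$, and Kirchberg's embedding theorem gives $\mathcal D'\cong\cO_2$.

Otherwise some functional on the rational vector space $K_0(\mathcal D')$ takes the value $1$ at $[1]$. It is induced by a class in $KK(\mathcal D',\cQ)\cong KK(\mathcal D',\cQ\otimes\cO_\infty)$. The Kirchberg--Phillips existence theorem \cite[Ch.~8]{Rordam} gives a unital embedding $\mathcal D'\to\cQ\otimes\cO_\infty$, so $\mathcal D'\cong\cQ\otimes\cO_\infty$.

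In both cases $\mathcal D\otimes\cQ$ satisfies the UCT. The conclusion follows from the classification of strongly self-absorbing algebras which satisfy the UCT \cite[Sec.~6]{TWW}.
\end{proof}

\begin{remark}
Propositions~\ref{prop:quotient} and \ref{prop:qd} do not use exactness, and outside the exact class the obstruction they describe does occur. Ozawa \cite{Ozawa:R} has shown that the hyperfinite II$_1$ factor is not quasidiagonal. It therefore contains a separable unital C*-subalgebra $A$ which is not quasidiagonal, and $A$ has a faithful amenable trace. Then $E(A)$ is separable, quasidiagonal and KK-equivalent to $\C$, but it embeds in no C*-algebra all of whose quotients are quasidiagonal.
\end{remark}

\end{document}
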